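# A short proof of the martingale characterisation of saddle points in Dynkin games with asymmetric information

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Angelis, Palczewski and Smith showed that the players' values in a zero-sum stopping game with arbitrary information structure aggregate into optional semimartingales. They computed the jumps of these processes and obtained necessary and sufficient conditions for a saddle point. We prove these results, under the same hypotheses, from two short lemmas. The main one is an exact formula for the amount that a strategy loses against a fixed opponent.

## 1. Introduction

### Previous results

De Angelis, Merkulov and Palczewski [2] proved the existence of saddle points for non-Markovian Dynkin games in which the players have different filtrations. Smith [3] developed a martingale theory for the case where one player privately observes a finitely valued random variable.

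The general theory is due to De Angelis, Palczewski and Smith [1]. Its central result, [1, Theorem 3.4], aggregates each player's value into an optional semimartingale and identifies its one-sided limits. It is accompanied by necessary conditions for a saddle point and by three verification theorems. The recent application [4] relies on [1] for these conditions, and I know of no other proof in this generality.

### What is new

The contribution is a shorter proof. Against a fixed opponent, a strategy $\xi$ costs $\int C\,d\xi$ for an explicit process $C$. Let $S$ be the value process for optimally stopping $C$, and let $A$ be its compensator. We show that $\xi$ loses exactly

$$
E\Big[\int({}^oC-S)\,d\xi+\int(1-\xi_-)\,dA\Big]
$$

relative to the optimum. These two non-negative terms are the costs of stopping too early and too late. We also show that the player's value process is

$$
V=\text{martingale}+A-B_-,
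$$

where $B$ accounts for the payments triggered by the opponent. So the right jumps of $V$ come from $B$, and its expected left jumps come from $A$. Optimality of $\xi$ forces $A=0$ as long as $\xi_-<1$. This gives [1, Theorem 3.4].

The argument replaces the following parts of [1]:

- the separate approximation arguments for the right and left limits in Theorem 3.4;
- the three dynamic programming arguments in Propositions 3.7–3.9;
- the jointly measurable disintegration over the randomisation device in Propositions 3.14–3.15 and Appendix C.2;
- the appeal to El Karoui's aggregation theorem.

In exchange we use the Doob–Meyer decomposition and the dual optional projection. We assume no result from [1], and none from the theory of optimal stopping or of games. The proof also gives bounds for approximate saddle points (Section 7).

### Credit for the ingredients

Lemma 1 is the classical construction of a Snell envelope [5, 6]. Its comparison of $\tau$ with $\tau\vee\theta_n$ also appears in [1, Proposition 3.7]. Lemma 2 is a quantitative, randomised form of El Karoui's optimality criterion [5], and Theorem A(e) is a form of the classical left-limit formula for Snell envelopes.

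For timing games with a common filtration, Steg [7, §3] studies best replies through linearity of the payoff and the Snell envelope. Subtracting the terminal value of the martingale part is the device of Davis and Karatzas [8]; see also [9]. We use the dual optional projection as in the standard decomposition of Azéma's supermartingale [10, §8.2].

## 2. Setting and statements

Let $\mathbb F^1,\mathbb F^2$ be filtrations on $[0,T]$ satisfying the usual conditions on a complete probability space. We take $0<T<\infty$. As in [1], the horizon $[0,\infty]$ reduces to this case by a deterministic time change.

The payoffs $f\ge h\ge g$ are measurable càdlàg processes, not necessarily adapted to either filtration, with

$$
Z:=\sup_t\,(|f_t|\vee|g_t|\vee|h_t|)\in L^1 .
$$

For an $\mathbb F^i$-stopping time $\theta\le T$, let $\mathcal T^i_\theta$ be the set of $\mathbb F^i$-stopping times with values in $[\theta,T]$. Let $\mathcal A^i_\theta$ be the set of $\mathbb F^i$-adapted, càdlàg, non-decreasing, $[0,1]$-valued processes $\rho$ that vanish on $[0,\theta)$ and have $\rho_T=1$. We put $\rho_{0-}=0$, so $d\rho$ is a probability measure. It is the conditional law of a randomised stopping time.

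Player 1 chooses $\xi\in\mathcal A^1_0$ and minimises. Player 2 chooses $\zeta\in\mathcal A^2_0$ and maximises. Once their independent randomisation devices are integrated out, the payment made during an interval $I$ is

$$
\begin{aligned}
\mathcal P_I(\xi,\zeta)&=\iint_{\{t\wedge s\in I\}}\big(f_t1_{t<s}+h_t1_{t=s}+g_s1_{s<t}\big)\,d\xi_t\,d\zeta_s\\
&=\int_I f(1-\zeta)\,d\xi+\sum_{t\in I}h_t\Delta\xi_t\Delta\zeta_t+\int_I g(1-\xi)\,d\zeta .
\end{aligned}
$$

Write $\mathcal P=\mathcal P_{[0,T]}$. Let $E_0$ denote conditional expectation given a fixed σ-field contained in $\mathcal F^1_0\cap\mathcal F^2_0$. A pair $(\xi^*,\zeta^*)$ is a *saddle point* if

$$
E_0\mathcal P(\xi^*,\zeta)\le E_0\mathcal P(\xi^*,\zeta^*)\le E_0\mathcal P(\xi,\zeta^*)\qquad\text{for all }\xi,\zeta .
$$

In that case $\xi^*$ is a *best reply* to $\zeta^*$, meaning that it minimises $E\mathcal P(\cdot,\zeta^*)$.

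**Symmetry.** Exchange the players and replace $(f,g,h)$ by $(-g,-f,-h)$. This preserves the hypotheses and changes the sign of $\mathcal P$. Each statement about Player 1 therefore has a mirror statement about Player 2. In it, $f$ and $g$ are exchanged, infima become suprema, submartingales become supermartingales, and inequalities between payoffs are reversed.

We treat Player 1 and write $\mathcal F_t,\mathcal T_\theta,\mathcal A_\theta$ for $\mathcal F^1_t,\mathcal T^1_\theta,\mathcal A^1_\theta$. The $\mathbb F^1$-optional projection of $X$ is ${}^oX$.

**The player's value.** Fix any $\zeta\in\mathcal A^2_0$. With the convention $0/0=1$, the truncation of a strategy $\rho$ at $\theta$ is

$$
\rho^\theta_t=\frac{\rho_t-\rho_{\theta-}}{1-\rho_{\theta-}}\,1_{t\ge\theta}.
$$

For $\theta\in\mathcal T_0$ and a σ-field $\mathcal H\subset\mathcal F_\theta$, set

$$
p(\theta|\mathcal H)=E[1-\zeta_{\theta-}|\mathcal H],\qquad \Pi(\theta|\mathcal H)=\frac{1-\zeta_{\theta-}}{p(\theta|\mathcal H)},
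$$

$$
J(\xi;\theta|\mathcal H)=E\big[\Pi(\theta|\mathcal H)\,\mathcal P(\xi,\zeta^\theta)\,\big|\,\mathcal H\big],\qquad v(\theta|\mathcal H)=\operatorname*{ess\,inf}_{\xi\in\mathcal A_\theta}J(\xi;\theta|\mathcal H).
$$

Since $1-\zeta_{\theta-}$ vanishes a.s. on $\{p=0\}$, we have $p\Pi=1-\zeta_{\theta-}$. Also $|J|\le E[\Pi Z|\mathcal H]<\infty$. We omit $\mathcal H$ from the notation when $\mathcal H=\mathcal F_\theta$.

For $\zeta=\zeta^*$, our $v(\theta)$ is $V^{*,1}(\theta)$ in [1], and $\Pi(\theta)$ and $\Pi(\theta|\mathcal F_{\theta-})$ are $\Pi^{*,1}_\theta$ and $\widehat\Pi^{*,1}_\theta$. Finally, put

$$
\ell_t=f_t(1-\zeta_t)+h_t\Delta\zeta_t .
$$

The main theorem follows. Applied to each player at a saddle point, parts (a)–(d) give [1, Theorem 3.4], and part (e) gives [1, Corollary 3.5].

> **Theorem A.** For every $\zeta\in\mathcal A^2_0$ there is an optional process $V$ of class (D), which is the sum of a càdlàg martingale and an optional process of integrable variation, such that the following hold for all $\theta\in\mathcal T_0$.
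>
> **(a)** $V_\theta=p(\theta)v(\theta)$. More generally, for every σ-field $\mathcal H\subset\mathcal F_\theta$,
> $$E[V_\theta|\mathcal H]=p(\theta|\mathcal H)\,v(\theta|\mathcal H)=\operatorname*{ess\,inf}_{\tau\in\mathcal T_\theta}E\Big[\ell_\tau+\int_{[\theta,\tau)}g\,d\zeta\,\Big|\,\mathcal H\Big].$$
>
> **(b)** On $\{\theta<T\}$,
> $$V_\theta-V_{\theta+}=E[g_\theta\Delta\zeta_\theta|\mathcal F_\theta]=p(\theta)\,E[\Pi(\theta)g_\theta\Delta\zeta^\theta_\theta|\mathcal F_\theta].$$
>
> **(c)** If $\theta$ is predictable, then on $\{\theta>0\}$,
> $$V_{\theta-}\le p(\theta|\mathcal F_{\theta-})\,v(\theta|\mathcal F_{\theta-}).$$
> If $\xi^*$ is a best reply to $\zeta$, equality holds where $\xi^*_{\theta-}<1$.
>
> **(d)** Suppose that $\xi^*$ is a best reply and that the filtration is continuous, that is, all its martingales have continuous versions. Then a.s. $V$ is left-continuous at every $t>0$ with $\xi^*_{t-}<1$.
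>
> **(e)** If $\theta$ is predictable, then on $\{\theta>0\}$,
> $$V_{\theta-}=E[f_{\theta-}(1-\zeta_{\theta-})|\mathcal F_{\theta-}]\wedge E[V_\theta|\mathcal F_{\theta-}].$$

A family of integrable, $\mathcal F_\theta$-measurable variables $X(\theta)$ is a *submartingale system* if it is consistent ($X(\theta)=X(\theta')$ on $\{\theta=\theta'\}$) and $X(\theta)\le E[X(\theta')|\mathcal F_\theta]$ whenever $\theta\le\theta'$. A process *aggregates* the family if its value at each $\theta$ is a.s. $X(\theta)$. For $\xi\in\mathcal A_0$, define

$$
M^\xi(\theta)=E[\mathcal P_{[0,\theta)}(\xi,\zeta)|\mathcal F_\theta]+(1-\xi_{\theta-})\,p(\theta)v(\theta). \tag{1}
$$

Write $M^0$ for the case where $\xi$ vanishes on $[0,T)$. For $z\in[0,1)$, let $\tau_z=\inf\{t:\xi_t>z\}$.

The next theorem contains the necessary conditions of [1, Propositions 3.7–3.10 and 3.17, Corollaries 3.13 and 3.16].

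> **Theorem B.** **(a)** Every $M^\xi$ is a submartingale system and is aggregated by an optional process of class (D). The process $M^0$ is càdlàg. Moreover, a.s. $V_t\le{}^o\ell_t$ for all $t$.
>
> **(b)** The following are equivalent:
>
> 1. $\xi$ is a best reply to $\zeta$.
> 2. $M^\xi$ is a càdlàg martingale.
> 3. $\int_{[0,T]}({}^o\ell-V)\,d\xi=0$ a.s., and $M^0_{\cdot\wedge\tau_z}$ is a martingale for every $z\in[0,1)$.
>
> They imply that $v(\theta)=J(\xi^\theta;\theta)$ on $\{(1-\xi_{\theta-})p(\theta)>0\}$.
>
> **(c)** Let $(\xi,\zeta)$ be a saddle point, with value processes $V^1=V$ and its mirror $V^2$. Let $\lambda$ be a stopping time of both filtrations, and put $\mathcal C=\mathcal F^1_\lambda\cap\mathcal F^2_\lambda$ and $w=(1-\xi_{\lambda-})(1-\zeta_{\lambda-})$. Then
> $$E[(1-\xi_{\lambda-})V^1_\lambda|\mathcal C]=E[\mathcal P_{[\lambda,T]}(\xi,\zeta)|\mathcal C]=E[(1-\zeta_{\lambda-})V^2_\lambda|\mathcal C],$$
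> and $(\xi^\lambda,\zeta^\lambda)$ is a saddle point of $E[w\,\mathcal P(\cdot,\cdot)|\mathcal C]$ on $\mathcal A^1_\lambda\times\mathcal A^2_\lambda$.

For sufficiency, let $U$ be a progressive process with $U_0$ integrable. Define $\hat M^\xi$ by (1) with $U_\theta$ in place of $v(\theta)$. Call $U$ a *certificate against $\zeta$* if at least one of the following holds.

- **(C1)** Every $\hat M^\xi$ is a submartingale system, and $p(T)U_T=E[h_T\Delta\zeta_T|\mathcal F_T]$.
- **(C2)** $U_0\le E[\ell_\tau+\int_{[0,\tau)}g\,d\zeta\,|\,\mathcal F_0]$ for all $\tau\in\mathcal T_0$.
- **(C3)** $\hat M^0$ is a submartingale system, and ${}^o(1-\zeta_-)\,U\le{}^o\ell$.

Certificates against $\xi$ are defined by symmetry. The three conditions are those of [1, Theorems 4.2, 4.8 and 4.9], respectively.

> **Theorem C.** A pair $(\xi,\zeta)$ is a saddle point if and only if there are certificates $U^1$ against $\zeta$ and $U^2$ against $\xi$ with $E_0U^1_0=E_0U^2_0$. This common quantity is then the value of the game. The "if" part does not need $f\ge h\ge g$. In the "only if" part, the certificates can be chosen to satisfy all three conditions.

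## 3. Standard tools

We use the following textbook facts.

**(T1)** If a family of random variables is stable under pairwise minima, some sequence in it decreases to its essential infimum [11, Proposition VI-1-1].

**(T2)** A submartingale indexed by $Q=\{kT2^{-n}:n\ge0,\ 0\le k\le2^n\}$ a.s. has finite one-sided limits along $Q$ everywhere. Its right limits form an adapted càdlàg process. Càdlàg martingales satisfy optional sampling.

A predictable time $\theta>0$ is the increasing limit of stopping times $\theta_n<\theta$, and $E[X|\mathcal F_{\theta_n}]\to E[X|\mathcal F_{\theta-}]$ in $L^1$ for integrable $X$. In particular, $E[\Delta\mu_\theta|\mathcal F_{\theta-}]=0$ for a càdlàg martingale $\mu$. See [12, Chapters IV–VI].

**(T3)** A measurable process $X$ with $\sup_t|X_t|\in L^1$ has an optional projection, characterised by ${}^oX_\theta=E[X_\theta|\mathcal F_\theta]$. It satisfies $E\int X\,d\xi=E\int{}^oX\,d\xi$ for $\xi\in\mathcal A_0$. An inequality between optional processes that holds a.s. at each stopping time holds a.s. at all times. See [12, IV.84, VI.43, VI.57].

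**(T4)** Let $G$ be a measurable càdlàg process of integrable variation, with $G_{0-}=0$. It has a dual optional projection: an adapted process $B$ of the same kind such that $E\int H\,dG=E\int H\,dB$ for all bounded optional $H$ [12, VI.73].

**(T5)** A càdlàg submartingale of class (D) can be written as $\mu+A$. Here $\mu$ is a càdlàg martingale, and $A$ is predictable, càdlàg, non-decreasing and integrable, with $A_0=0$. This is the Doob–Meyer theorem; see [13] for a short proof.

## 4. Two lemmas

Put

$$
G_t=\int_{[0,t]}g\,d\zeta,\qquad G_{0-}=0,\qquad C_t=G_{t-}+\ell_t .
$$

Thus $C_t$ is the cost of stopping at $t$. It is an average of values of $f,g,h$, so $|C|\le Z$.

The payment $\mathcal P_{[\theta,T]}$ is an integral over the square $[\theta,T]^2$. Integrating first in $s$ gives (2) below, and normalising the two measures gives (3):

$$
\mathcal P_{[\theta,T]}(\xi,\zeta)=\int_{[\theta,T]}(C_t-G_{\theta-})\,d\xi_t, \tag{2}
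$$

$$
\mathcal P_{[\theta,T]}(\xi,\zeta)=(1-\xi_{\theta-})(1-\zeta_{\theta-})\,\mathcal P(\xi^\theta,\zeta^\theta). \tag{3}
$$

Since $\Delta\zeta_s\to0$ as $s\to t$ with $s\ne t$, the paths of $C$ have one-sided limits:

$$
C_{t+}=C_t-(h_t-g_t)\Delta\zeta_t\le C_t,\qquad C_{t-}=G_{t-}+f_{t-}(1-\zeta_{t-}). \tag{4}
$$

The inequality in (4) is the only place where we use the ordering of the payoffs.

**Lemma 1.** *There is a càdlàg submartingale $S$ of class (D) such that, for all $\theta\in\mathcal T_0$ and $\mathcal H\subset\mathcal F_\theta$,*

$$
E[S_\theta|\mathcal H]=\operatorname*{ess\,inf}_{\tau\in\mathcal T_\theta}E[C_\tau|\mathcal H]. \tag{5}
$$

*Proof.* Let $S(\theta)=\operatorname{ess\,inf}_{\tau\in\mathcal T_\theta}E[C_\tau|\mathcal F_\theta]$. This family is uniformly integrable because $|S(\theta)|\le E[Z|\mathcal F_\theta]$.

The family is consistent. Indeed, on $\{\theta=\theta'\}$ every $\tau\in\mathcal T_\theta$ satisfies $E[C_\tau|\mathcal F_\theta]=E[C_{\tau\vee\theta'}|\mathcal F_{\theta'}]\ge S(\theta')$, and the roles of $\theta$ and $\theta'$ can be exchanged.

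Two times in $\mathcal T_\theta$ can be pasted along any event of $\mathcal F_\theta$, so the variables $E[C_\tau|\mathcal F_\theta]$ are stable under minima. By (T1) and dominated convergence, (5) holds with $S(\theta)$ in place of $S_\theta$. Since $\mathcal T_{\theta'}\subset\mathcal T_\theta$ for $\theta\le\theta'$, it follows that $S(\cdot)$ is a submartingale system.

By (T2), we obtain an adapted càdlàg process by setting $S_T=S(T)$ and

$$
S_t=\lim_{q\in Q,\ q>t,\ q\to t}S(q),\qquad t<T.
$$

It remains to show that $S_\theta=S(\theta)$. Let $\theta_n$ be the first multiple of $T2^{-n}$ strictly after $\theta$, capped at $T$. By consistency and uniform integrability, $S(\theta_n)\to S_\theta$ a.s. and in $L^1$. For $\tau\in\mathcal T_\theta$,

$$
S(\theta)\le E[S(\theta_n)|\mathcal F_\theta]\le E[C_{\tau\vee\theta_n}|\mathcal F_\theta].
$$

Now $C_{\tau\vee\theta_n}$ tends to $C_{\tau+}\le C_\tau$ on $\{\tau=\theta<T\}$, and to $C_\tau$ elsewhere. Hence $S(\theta)\le S_\theta\le E[C_\tau|\mathcal F_\theta]$. Take the essential infimum over $\tau$. ∎

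Write $S=\mu+A$ as in (T5), and define

$$
V=S-{}^o(G_-),\qquad D={}^oC-S={}^o\ell-V .
$$

The process $V$ is optional, and it is of class (D) because $|V_\theta|\le2E[Z|\mathcal F_\theta]$. Taking $\tau=\theta$ in (5) shows that $D\ge0$. Also $D_T=0$, since $\mathcal T_T=\{T\}$.

For $\xi\in\mathcal A_0$, define the *loss process*

$$
K^\xi_t=\int_{[0,t)}D_s\,d\xi_s+\int_{(0,t]}(1-\xi_{s-})\,dA_s .
$$

It is optional and non-decreasing, with $K^\xi_0=0$.

**Lemma 2 (loss identity).** *For every $\xi\in\mathcal A_0$, the variable $K^\xi_T$ is integrable, and for every $\theta\in\mathcal T_0$,*

$$
E[\mathcal P_{[\theta,T]}(\xi,\zeta)|\mathcal F_\theta]=(1-\xi_{\theta-})V_\theta+E[K^\xi_T-K^\xi_\theta|\mathcal F_\theta]. \tag{6}
$$

*In particular, $\xi$ is a best reply if and only if $K^\xi_T=0$ a.s.*

*Proof.* The process $t\mapsto C_t-\mu_T$ is dominated by $Z+|\mu_T|$. Its optional projection is ${}^oC-\mu=D+A$. Multiply it by the optional process $1_F1_{t\ge\theta}$, where $F\in\mathcal F_\theta$, and apply (T3). This gives

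$$
E\Big[\int_{[\theta,T]}C\,d\xi\,\Big|\,\mathcal F_\theta\Big]-(1-\xi_{\theta-})\mu_\theta=E\Big[\int_{[\theta,T]}(D+A)\,d\xi\,\Big|\,\mathcal F_\theta\Big].
$$

By Fubini's theorem and $D_T=0$, we have pathwise

$$
\int_{[\theta,T]}(D+A)\,d\xi=(1-\xi_{\theta-})A_\theta+K^\xi_T-K^\xi_\theta .
$$

Combine these two equalities, subtract $(1-\xi_{\theta-})E[G_{\theta-}|\mathcal F_\theta]$, and use (2). This proves (6).

The case $\theta=0$ shows that $K^\xi_T$ is integrable and that

$$
E\mathcal P(\xi,\zeta)=ES_0+EK^\xi_T. \tag{7}
$$

By (5), $ES_0=\inf_\tau EC_\tau$, which is the infimum of the left side over the pure strategies $1_{[\tau,T]}$. Since $K^\xi_T\ge0$, it is also the infimum over all strategies. The last assertion follows. ∎

## 5. Proof of Theorem A

**Decomposition.** Let $B$ be the dual optional projection of $G$. In (T4), take $H_t=1_F1_{t\ge\theta}$ and $H_t=1_F1_{t=\theta}$, with $F\in\mathcal F_\theta$. We obtain

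$$
E[G_T-G_{\theta-}|\mathcal F_\theta]=E[B_T|\mathcal F_\theta]-B_{\theta-},\qquad E[g_\theta\Delta\zeta_\theta|\mathcal F_\theta]=\Delta B_\theta .
$$

The first equality says that ${}^o(G_-)=\nu+B_-$, where $\nu$ is the càdlàg martingale $E[G_T-B_T|\mathcal F_t]$. Therefore

$$
V=(\mu-\nu)+A-B_- . \tag{8}
$$

This is the asserted decomposition. It shows that $V$ has one-sided limits and that, pathwise,

$$
V_t-V_{t+}=\Delta B_t,\qquad V_t-V_{t-}=\Delta(\mu-\nu)_t+\Delta A_t . \tag{9}
$$

If $\xi^*$ is a best reply, then $0=K^{\xi^*}_T\ge(1-\xi^*_{t-})A_t$ for all $t$. Hence

$$
A_t=0\quad\text{whenever }\xi^*_{t-}<1. \tag{10}
$$

**(a)** For $\xi\in\mathcal A_\theta$, equations (3) and (6) give

$$
p(\theta|\mathcal H)\,J(\xi;\theta|\mathcal H)=E[\mathcal P_{[\theta,T]}(\xi,\zeta)|\mathcal H]\ge E[V_\theta|\mathcal H].
$$

For $\xi=1_{[\tau,T]}$ with $\tau\in\mathcal T_\theta$, the middle term is $E[C_\tau-G_{\theta-}|\mathcal H]$. By (5), its essential infimum over $\tau$ is $E[V_\theta|\mathcal H]$. So the infima over pure and over randomised strategies both equal $E[V_\theta|\mathcal H]$.

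**(b)** This is the first formula in (9), together with $p(\theta)\Pi(\theta)\Delta\zeta^\theta_\theta=\Delta\zeta_\theta$.

**(c)** Here and in (e) we may assume $\theta>0$, by replacing $\theta$ with $T$ on the $\mathcal F_0$-event $\{\theta=0\}$. Condition the second formula in (9) on $\mathcal F_{\theta-}$. Since $A$ is predictable, (T2) gives

$$
E[V_\theta|\mathcal F_{\theta-}]-V_{\theta-}=\Delta A_\theta\ge0. \tag{11}
$$

By (10), this vanishes on $\{\xi^*_{\theta-}<1\}$. Now apply (a) with $\mathcal H=\mathcal F_{\theta-}$.

**(d)** The martingale $\mu-\nu$ is continuous, so the claim follows from (9) and (10).

This completes the proof of [1, Theorem 3.4]. Part (e) is a refinement and is not used later.

**(e)** Put $a=E[C_{\theta-}|\mathcal F_{\theta-}]$ and $b=E[S_\theta|\mathcal F_{\theta-}]$, and take $\theta_n\uparrow\theta$ as in (T2). Letting $n\to\infty$ in $S_{\theta_n}\le E[C_{\theta_n}|\mathcal F_{\theta_n}]$ and in $S_{\theta_n}\le E[S_\theta|\mathcal F_{\theta_n}]$ gives $S_{\theta-}\le a\wedge b$.

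By (5), choose $\sigma_n\in\mathcal T_{\theta_n}$ with $EC_{\sigma_n}\le ES_{\theta_n}+1/n$. Let $F_n=\{\sigma_n<\theta\}\in\mathcal F_{\theta-}$. Then $(C_{\sigma_n}-C_{\theta-})1_{F_n}\to0$ pointwise, and hence in $L^1$. On $F_n^c$ we have $E[C_{\sigma_n}|\mathcal F_\theta]\ge S_\theta$. Therefore

$$
ES_{\theta_n}+1/n\ \ge\ E[a1_{F_n}+b1_{F_n^c}]-o(1)\ \ge\ E[a\wedge b]-o(1).
$$

Thus $ES_{\theta-}\ge E[a\wedge b]$, and so $S_{\theta-}=a\wedge b$. Finally, subtract

$$
(S-V)_{\theta-}=\nu_{\theta-}+B_{\theta-}=E[G_{\theta-}|\mathcal F_{\theta-}]
$$

and use the formula for $C_{\theta-}$ in (4). ∎

## 6. Proofs of Theorems B and C

### Proof of Theorem B

**(a)** By Theorem A(a) and (6),

$$
M^\xi(\theta)=E[\mathcal P(\xi,\zeta)-K^\xi_T\,|\,\mathcal F_\theta]+K^\xi_\theta . \tag{12}
$$

This is a càdlàg martingale plus an integrable, optional, non-decreasing process, evaluated at $\theta$. That proves the first assertion. The others hold because $M^0=S$ and ${}^o\ell-V=D\ge0$.

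**(b)** Each of the three conditions is equivalent to $K^\xi_T=0$. For the first this is Lemma 2, and for the second it follows from (12).

For the third, note that $\{t:\xi_{t-}<1\}=\bigcup_{z<1}[0,\tau_z]$. So $\int(1-\xi_-)\,dA=0$ a.s. if and only if $A_{\tau_z}=0$ a.s. for every $z<1$. The latter says exactly that each $S_{\cdot\wedge\tau_z}$ is a martingale. The other term of $K^\xi_T$ is $\int_{[0,T]}({}^o\ell-V)\,d\xi$.

When $K^\xi_T=0$, equations (6) and (3) give

$$
(1-\xi_{\theta-})V_\theta=E[\mathcal P_{[\theta,T]}(\xi,\zeta)|\mathcal F_\theta]=(1-\xi_{\theta-})\,p(\theta)\,J(\xi^\theta;\theta). \tag{13}
$$

Since $V_\theta=p(\theta)v(\theta)$, this proves the last assertion of (b).

**(c)** For the displayed identity, condition the first equality of (13) and its mirror on $\mathcal C$. Next, for $\xi'\in\mathcal A^1_\lambda$, Theorem A(a) and (13) give

$$
\begin{aligned}
E[w\,\mathcal P(\xi',\zeta^\lambda)|\mathcal F^1_\lambda]&=(1-\xi_{\lambda-})\,p(\lambda)J(\xi';\lambda)\\
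&\ge(1-\xi_{\lambda-})V^1_\lambda=E[w\,\mathcal P(\xi^\lambda,\zeta^\lambda)|\mathcal F^1_\lambda].
\end{aligned}
$$

Condition this inequality and its mirror on $\mathcal C$. ∎

### Proof of Theorem C

We first show that any certificate $U$ against $\zeta$ satisfies

$$
U_0\le E[\mathcal P(\xi',\zeta)|\mathcal F_0]\qquad\text{for all }\xi'\in\mathcal A_0. \tag{14}
$$

Under (C1), this is the inequality $\hat M^{\xi'}(0)\le E[\hat M^{\xi'}(T)|\mathcal F_0]$.

Under (C2), let $\tau_z$ be the times associated with $\xi'$. By (2), $\mathcal P(\xi',\zeta)=\int_0^1C_{\tau_z}\,dz$. So for every $F\in\mathcal F_0$,

$$
E[1_F\mathcal P(\xi',\zeta)]=\int_0^1E[1_FC_{\tau_z}]\,dz\ge E[1_FU_0].
$$

Finally, (C3) implies (C2), because $U_0\le E[\hat M^0(\tau)|\mathcal F_0]\le E[C_\tau|\mathcal F_0]$.

Now let $U^1,U^2$ be as in the theorem. By (14) and its mirror,

$$
E_0\mathcal P(\xi,\zeta')\le E_0U^2_0=E_0U^1_0\le E_0\mathcal P(\xi',\zeta)\qquad\text{for all }\xi',\zeta'.
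$$

Taking $(\xi',\zeta')=(\xi,\zeta)$ identifies the middle quantity as $E_0\mathcal P(\xi,\zeta)$. Hence $(\xi,\zeta)$ is a saddle point with that value. The ordering of the payoffs was not used.

Conversely, let $(\xi,\zeta)$ be a saddle point. Set $U^1=V/{}^o(1-\zeta_-)$, with $U^1=0$ where the denominator vanishes. By Theorem A(a), $p(\theta)U^1_\theta=V_\theta$ for all $\theta$, so $\hat M^{\xi'}=M^{\xi'}$ for all $\xi'$. Theorem B(a) and $D_T=0$ give (C1) and (C3), and hence (C2). Define $U^2$ symmetrically. Theorem B(c) with $\lambda=0$ gives $E_0U^1_0=E_0U^2_0$. ∎

## 7. Remarks

**Approximate saddle points.** For any pair $(\xi,\zeta)$, let $K^1,K^2$ be the two players' loss processes. Adding (7) to its mirror gives

$$
\sup_{\zeta'}E\mathcal P(\xi,\zeta')-\inf_{\xi'}E\mathcal P(\xi',\zeta)=E[K^1_T+K^2_T].
$$

Suppose this gap is at most $\varepsilon$. Then $E\int({}^o\ell-V)\,d\xi\le\varepsilon$. By (12), $M^\xi$ is within $\varepsilon$ of a martingale in the norm $E\sup_t|\cdot|$. By (11), for every predictable $\theta>0$,

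$$
0\le E\big[(1-\xi_{\theta-})\big(E[V_\theta|\mathcal F_{\theta-}]-V_{\theta-}\big)\big]\le\varepsilon .
$$

None of this requires a saddle point to exist.

**Continuous filtrations.** The term is not defined in [1]. Theorem A(d) uses its usual meaning, which covers the Brownian filtration to which [1] applies the statement. Quasi-left-continuity would not suffice. For example, give both players the filtration of a unit-rate Poisson process $N$, and take $f_t=g_t=h_t=N_t-t$. Both players waiting until $T$ is a saddle point, and $V_t=N_t-t$ is not left-continuous.
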